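# A short proof of the Li–Pott theorem on formally dual pairs of unequal sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Pott proved that for $m\ge2$ the group $\mathbb Z_2\times\mathbb Z_4^{2m}$ contains $m+1$ pairwise inequivalent primitive formally dual pairs whose two sets have unequal sizes. We deduce this from one lemma: the product of any formally dual pair with a fixed four-point set can be twisted by any real character. The same lemma gives $2^{m^2-O(m\log m)}$ inequivalent pairs.

## 1. Introduction

Throughout, $G$ is a finite product of copies of $\mathbb Z_2$ and $\mathbb Z_4$. We identify $G$ with its character group by the standard symmetric pairing $\langle g,y\rangle$. This is the product of the factors $(-1)^{g_jy_j}$ over the $\mathbb Z_2$-coordinates and $i^{g_jy_j}$ over the $\mathbb Z_4$-coordinates. For $A\subseteq G$ put
$$
\widehat A(y)=\sum_{a\in A}\langle a,y\rangle,\qquad \nu_A(y)=\#\{(a,a')\in A^2: a-a'=y\}.
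$$
Nonempty sets $S,T\subseteq G$ form a *formally dual pair* if
$$
|\widehat S(y)|^2=\frac{|S|^2}{|T|}\,\nu_T(y)\qquad\text{for all }y\in G. \tag{1}
$$
The pair is *primitive* if neither set lies in a coset of a proper subgroup and neither is a union of cosets of a nontrivial subgroup. Two sets are *equivalent* if an automorphism followed by a translation carries one to the other. Two pairs are *equivalent* if a set of one is equivalent to a set of the other.

Write $G_m=\mathbb Z_2\times\mathbb Z_4^{2m}$, and let $w=(1,0,\dots,0)$ be the generator of the factor $\mathbb Z_2$.

**Theorem 1** (Li and Pott [4, Theorem 6.7]). *For every $m\ge2$, the group $G_m$ contains at least $m+1$ pairwise inequivalent primitive formally dual pairs $(S,T)$ with $|S|=2^{2m+1}$ and $|T|=2^{2m}$.*

### Previous work

Formal duality was introduced by Cohn, Kumar and Schürmann [1], and put in the form (1) by Cohn, Kumar, Reiher and Schürmann [2]. Li, Pott and Schüler found the first primitive pair of unequal sizes, in $G_1$, by computer [3, Example 3.22]. That pair was recently used to construct a formal dual of Vardy's sphere packing [6].

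The proof of Theorem 1 in [4] first establishes a lifting criterion. It verifies the criterion for one infinite family by binomial sums and a case analysis modulo 4. It then develops a recursive construction, builds a second family, and mixes the two. Finally it separates the mixtures by showing that a sum of exponentials is monotone. The sequel [5] verifies the second family by direct counting. I know of no other proof of Theorem 1, and of no better lower bound stated in the literature.

### What is new

Section 2 is a complete proof of Theorem 1. Its only outside input is the orthogonality of characters. The lifting criterion, the two families and the recursive construction are replaced by one lemma, and inequivalence follows from a short induction.

The ingredients have the following sources. The four-point set $L$ and its self-duality come from [3]. Its character values, the numbers 13 and 10 below, and the idea of distinguishing pairs by counting differences appear in [4, 5]. The case $v=0$ of the lemma is an instance of the product construction [2, Lemma 3.1]. The case $v=w$, for pairs of Li and Pott's special lifted form, is an instance of [4, Theorem 5.1]. The new point is that *every* formally dual pair can be twisted by *every* real character, and that in this generality the verification takes two lines.

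The freedom in choosing the character also gives a much stronger bound for large $m$.

**Theorem 2.** *For every $m\ge1$, the number of equivalence classes of primitive formally dual pairs in $G_m$ with $|S|=2^{2m+1}$ and $|T|=2^{2m}$ is at least*
$$
\frac{2^{m^2-1}}{24^m\,m!}=2^{m^2-O(m\log m)}.
$$

Section 3 proves Theorem 2, and Section 4 recovers the particular pairs constructed in [4]. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

### Two standard observations

Let $(S,T)$ be formally dual. Multiplying (1) by $\langle g,y\rangle$ and summing over $y$ gives $|G|\,\nu_S(g)=\frac{|S|^2}{|T|}|\widehat T(g)|^2$. Together with (1), this shows that
$$
\operatorname{supp}\widehat S=T-T,\qquad \operatorname{supp}\widehat T=S-S .
$$

**(a)** Call the pair *generating* if each of $S$ and $T$ contains $0$ and generates $G$. *A generating pair is primitive* (compare [3, Remark 2.8]). Clearly neither set lies in a coset of a proper subgroup. If $S+g=S$, then $\widehat S(y)=\langle g,y\rangle\widehat S(y)$, so $\langle g,y\rangle=1$ for all $y\in T-T$. Since $T-T\supseteq T$ generates $G$, we get $g=0$. The same argument applies to $T$.

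**(b)** Put $d=|S-S|=|\operatorname{supp}\widehat T|$. Automorphisms and translations preserve both the number of differences of a set and the number of characters with nonzero sum on it. So $d$ is determined by the equivalence class of either $S$ or $T$. All our pairs in $G_m$ will have $|S|=2^{2m+1}$ and $|T|=2^{2m}$, so an equivalence cannot match an $S$ with a $T$. Hence *pairs with different values of $d$ are inequivalent.*

### The twist

Let
$$
L=\{(0,0),(1,0),(0,1),(3,3)\}\subset\mathbb Z_4^2,
$$
so that $\widehat L(z)=1+i^{z_1}+i^{z_2}+i^{-z_1-z_2}$. The following table covers all sixteen elements $z$. Its last column defines $\varepsilon(z)$.

| $z$ | $\nu_L(z)$ | $\widehat L(z)$ | $\varepsilon(z)$ |
|---|---|---|---|
| $(0,0)$ | $4$ | $4$ | $0$ |
| $\pm(1,0),\ \pm(0,1),\ \pm(1,3)$ | $1$ | $2$ | $0$ |
| $\pm(1,1),\ \pm(2,1),\ \pm(1,2)$ | $1$ | $\pm2i$ | $1$ |
| $(2,0),\ (0,2),\ (2,2)$ | $0$ | $0$ | $0$ |

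The row with $\varepsilon=1$ consists of the differences between $(3,3)$ and the other three points of $L$. Put $f(3,3)=1$, and $f=0$ on those other points. Then, for all $z\in\mathbb Z_4^2$ and $x,x'\in L$,
$$
|\widehat L(z)|^2=4\nu_L(z),\qquad \widehat L(-z)=(-1)^{\varepsilon(z)}\widehat L(z),\qquad f(x)-f(x')\equiv\varepsilon(x-x')\pmod 2. \tag{2}
$$
The set $L-L$ has 13 elements, and $L+L=2\mathbb Z_4^2\cup\{\pm(1,0),\pm(0,1),\pm(1,1)\}$ has 10. Both sets are invariant under negation.

**Lemma.** *Let $(S,T)$ be a formally dual pair in $G$. Let $v\in G$ satisfy $2v=0$, so that $\langle\,\cdot\,,v\rangle$ takes values in $\{\pm1\}$. Then the* twist by $v$,
$$
S_v=\{(s,\ \langle s,v\rangle x): s\in S,\ x\in L\},\qquad T_v=\{(t+f(x)v,\ x): t\in T,\ x\in L\},
$$
*is a formally dual pair in $G\times\mathbb Z_4^2$. It is generating if $(S,T)$ is. Moreover,*
$$
|S_v-S_v|=13\,|S-S|-3\,n(v),\qquad\text{where } n(v)=\#\{g\in S-S:\langle g,v\rangle=-1\}. \tag{3}
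$$

*Proof.* By the last two identities in (2),
$$
\widehat{S_v}(y,z)=\sum_{s\in S}\langle s,y\rangle\,\langle s,v\rangle^{\varepsilon(z)}\,\widehat L(z)=\widehat L(z)\,\widehat S\bigl(y+\varepsilon(z)v\bigr),
$$
$$
\nu_{T_v}(y,z)=\sum_{\substack{x,x'\in L\\ x-x'=z}}\nu_T\bigl(y-(f(x)-f(x'))v\bigr)=\nu_L(z)\,\nu_T\bigl(y+\varepsilon(z)v\bigr). \tag{4}
$$
Since $|\widehat L|^2=4\nu_L$, $|S_v|=4|S|$ and $|T_v|=4|T|$, equation (1) for $(S_v,T_v)$ follows from (1) for $(S,T)$.

We have $S_v\supseteq S\times\{0\}$ and $T_v\supseteq T\times\{0\}$. If $0\in S\cap T$, both new sets also contain the two new unit vectors. So the twist of a generating pair is generating.

Finally, $S_v-S_v$ projects onto $S-S$. The fibre over $g$ is $L-L$ if $\langle g,v\rangle=1$, and $L+L$ if $\langle g,v\rangle=-1$. This gives (3). ∎

### The induction

The pair $(\mathbb Z_2,\{0\})$ is formally dual in $G_0=\mathbb Z_2$. Its twist by $w$ is the pair
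$$
S=(\{0\}\times L)\cup(\{1\}\times(-L)),\qquad T=\{(0,0,0),(0,1,0),(0,0,1),(1,3,3)\}
$$
in $G_1$. It is generating: both sets contain $0$, $(0,1,0)$ and $(0,0,1)$, while $w$ belongs to $S$ and is the sum of the elements of $T$. By the Lemma and (a), any $m-1$ further twists give a primitive formally dual pair in $G_m$ with sizes $2^{2m+1}$ and $2^{2m}$. By (b), it remains to show that these pairs realize at least $m+1$ values of $d$ when $m\ge2$.

For the pair displayed above,
$$
S-S=\bigl(\{0\}\times(L-L)\bigr)\cup\bigl(\{1\}\times(L+L)\bigr).
$$
The choices $v=0$, $v=w$ and $v=(0,2,0)$ give $n(v)=0$, $10$ and $8+4=12$, respectively. By (3), we obtain three values of $d$ for $m=2$.

Now suppose we have such pairs in $G_m$ with values $d_0<d_1<\dots<d_m$. Twisting each by $0$ gives the values $13d_0<\dots<13d_m$. For the first pair we have $n(w)>0$, because $S-S$ generates $G_m$. Twisting that pair by $w$ therefore gives a value smaller than $13d_0$. This makes $m+2$ values in $G_{m+1}$, and Theorem 1 is proved. ∎

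## 3. Proof of Theorem 2

Regard $G_0\subset G_1\subset\dots\subset G_m$ by appending zeros. Starting from $(\mathbb Z_2,\{0\})$, twist successively by $v_1=w,v_2,\dots,v_m$, where $v_j\in G_{j-1}$ and $2v_j=0$. By Section 2, each sequence $\mathbf v=(v_j)$ gives a primitive formally dual pair $(S,T)$ of the required sizes. There are $\prod_{j=2}^m2^{2j-1}=2^{m^2-1}$ sequences. We show that at most $24^m m!$ of them give pairs equivalent to any one of these.

Let $a_j,b_j$ be the unit vectors of the $j$th copy of $\mathbb Z_4^2$. Then
$$
T=\Delta_1+\dots+\Delta_m,\qquad \Delta_j=\{0,\ a_j,\ b_j,\ v_j-a_j-b_j\},
$$
and each element of $T$ has a unique expression as such a sum. By (4) and induction, if $t,t'\in T$ agree in exactly $k$ summands, then $\nu_T(t-t')=4^k$. Hence
$$
D:=\{y:\nu_T(y)=4^{m-1}\}=D_1\cup\dots\cup D_m,\qquad D_j=(\Delta_j-\Delta_j)\setminus\{0\}.
$$

Put $V_j=\{0,2a_j,2b_j,2a_j+2b_j\}$, so that $2G_m=V_1\oplus\dots\oplus V_m$. Doubling maps $D_j$ onto $V_j\setminus\{0\}$. We can therefore recover the following from $D$.

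- The $V_j$ are the maximal subgroups contained in $\{2p:p\in D\}\cup\{0\}=V_1\cup\dots\cup V_m$.
- The set $D_j$ equals $\{p\in D:2p\in V_j\}$.
- The set $D_j$ generates the same group as $a_j,b_j,v_j$. The elements of order at most 2 in that group form $W_j=V_j+\{0,v_j\}$.

Note that $W_j$ determines $v_j$, since $W_j\cap G_{j-1}=\{0,v_j\}$.

Suppose that $\mathbf v'$ gives a pair $(S',T')$ equivalent to $(S,T)$. Then $\nu_{T'}\circ\phi=\nu_T$ for some automorphism $\phi$. This is immediate if $T'$ is equivalent to $T$. If $S'=\psi(S)+g$, it follows from (1) with $\phi$ the inverse of the adjoint of $\psi$.

Thus $\phi(D)=D'$. By the three points above, there is a permutation $\pi$ with $\phi(V_j)=V_{\pi(j)}$ and $\phi(W_j)=W'_{\pi(j)}$ for all $j$. So $\mathbf v'$ is determined by $\mathbf v$ and the restriction of $\phi$ to
$$
\{g\in G_m:2g=0\}=\{0,w\}\oplus V_1\oplus\dots\oplus V_m.
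$$
There are $m!$ choices for $\pi$, then $6^m$ choices for the isomorphisms $V_j\to V_{\pi(j)}$, and $4^m$ choices for $\phi(w)\in w+2G_m$. This leaves at most $24^m m!$ possibilities for $\mathbf v'$. ∎

## 4. The original pairs of Li and Pott

The pairs of [4] also have a short derivation. Let $n$ be even, let $J=\{0,1\}\subset\mathbb Z_4$, and let $|x|$ be the number of ones in $x\in J^n$. The first family [4, Theorem 4.2] is
$$
S=(\{0\}\times J^n)\cup(\{1\}\times(-J^n)),\qquad T=\bigl\{\bigl(\lfloor |x|/2\rfloor \bmod 2,\ x\bigr):x\in J^n\bigr\}
$$
in $\mathbb Z_2\times\mathbb Z_4^n$. (Our $S$ is the larger set, whereas theirs is the smaller.)

Both sets come from the cube $Q=J^{n+1}$. Since $|1+i^y|^2=2\nu_J(y)$, we have $|\widehat Q|^2=2^{n+1}\nu_Q$. The map
$$
\iota(e,y)=\Bigl(2e-\sum_j y_j,\ y\Bigr)
$$
identifies $\mathbb Z_2\times\mathbb Z_4^n$ with the group $H$ of vectors of even coordinate sum in $\mathbb Z_4^{n+1}$. Because $-J^n=J^n-(1,\dots,1)$,
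$$
\widehat S(e,y)=\bigl(1+i^{2e-\sum_j y_j}\bigr)\widehat{J^n}(y)=\widehat Q(\iota(e,y)).
$$
Also, $\iota(T)+(1,0,\dots,0)$ is the set $O$ of odd-weight points of $Q$. As $n+1$ is odd, the reflection $q\mapsto(1,\dots,1)-q$ exchanges $O$ and $Q\setminus O$. On $H$ we therefore have $\nu_Q=\nu_O+\nu_{Q\setminus O}=2\nu_O$. It follows that $|\widehat S|^2=2^{n+2}\nu_T$, which is (1).

For $n=0$ this is the starting pair of Section 2. For $n\ge2$ it is generating, since both sets contain $0$, the unit vectors of $\mathbb Z_4^n$, and a point with first coordinate $1$.

Taking $n=2m_1$ and twisting $m_2$ times by $w$ gives exactly the pair of [4, Theorem 6.5]. It is therefore formally dual, and it is primitive whenever $m_1+m_2\ge1$. Before twisting, $S-S$ has $3^n$ elements with first coordinate $0$. It has $|\{0,1,2\}^n\cup\{0,3,2\}^n|=2\cdot3^n-2^n$ elements with first coordinate $1$. Each twist multiplies these two counts by 13 and 10 respectively, so
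$$
d=3^{2m_1}13^{m_2}+(2\cdot3^{2m_1}-2^{2m_1})\,10^{m_2}.
$$
This is the formula in [4, Theorem 6.5], where it is stated for $\theta=|G_{m_1+m_2}|-d$.

**Remark.** The primitivity argument in [4] uses Lemma 3.3 of that paper, which as stated overlooks subgroups such as $\{(x\bmod 2,\ x):x\in\mathbb Z_4\}\subset\mathbb Z_2\times\mathbb Z_4$. The direct check above shows that the pairs constructed there are nevertheless primitive.
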